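# The Weyl tube theorem for almost hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig, Fu, Solanes and Wannerer attached to each Kähler manifold of complex dimension $n$ an algebra of smooth valuations that is isomorphic to $\mathrm{Val}^{\mathrm U(n)}$ and compatible with holomorphic isometric embeddings. We extend this theorem, and its version for curvature measures, to all almost hermitian manifolds. Neither closedness of the fundamental form nor integrability is needed, and the algebra still contains the intrinsic volumes. We also show that the invariance cannot be strengthened to cover real submanifolds with their induced metric and 2-form.

## 1. Introduction

### 1.1. Intrinsic volumes and the Kähler case

The volume of a thin tube around a compact submanifold of euclidean space is a polynomial in the radius. Weyl [We] found that its coefficients depend only on the induced metric. In Alesker's theory of valuations this becomes a statement about algebras. The intrinsic volumes of a riemannian manifold $M$ span a subalgebra $\mathcal{LK}(M)$ of the algebra $\mathcal V(M)$ of smooth valuations. It is a copy of the algebra of rigid motion invariant valuations on a tangent space, and it is compatible with isometric immersions. See [FuW] for an intrinsic construction, and [BFaS], [FaW1] for Weyl's principle in pseudo-riemannian and Finsler geometry.

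Answering a question of Alesker, Bernig, Fu, Solanes and Wannerer [BFSW] proved an analogue for Kähler manifolds. Its model is the algebra $\mathrm{Val}^{\mathrm U(n)}$ of translation and $\mathrm U(n)$-invariant valuations on $\mathbb C^n$, which has two generators $s,t$. The Kähler condition enters their proof twice. Their differential forms involve parallel tensors, and products are computed by comparison with complex submanifolds of flat space. Outside the Kähler class, the closest earlier result is that of Solanes and Wannerer [SW] on the nearly Kähler six-sphere.

### 1.2. The almost hermitian case

An almost hermitian manifold carries a metric $g$ and an orthogonal almost complex structure $J$. Put $F=g(J\cdot,\cdot)$ and $h=g-iF$.

**Theorem A.** *To every almost hermitian manifold $M$ of complex dimension $n$ one can assign an injective algebra homomorphism*
$$r_M:\mathrm{Val}^{\mathrm U(n)}\to\mathcal V(M),$$
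*with image denoted $\mathcal{HLK}(M)$, so that the following hold.*

1. *If $e:M'\to M$ is a pseudoholomorphic isometric immersion, then $e^*r_M(\mu)=r_{M'}(\mu|_{\mathbb C^{n'}})$. In particular, $e^*$ maps $\mathcal{HLK}(M)$ onto $\mathcal{HLK}(M')$.*
2. *The map $r_M$ takes intrinsic volumes to intrinsic volumes. Thus $\mathcal{LK}(M)\subset\mathcal{HLK}(M)$.*
3. *If $M$ is Kähler, then $r_M$ is the map of* [BFSW, Theorem A].

This covers, for example, Hopf and Calabi–Eckmann manifolds, twistor spaces and nearly Kähler manifolds, with all their almost complex submanifolds.

### 1.3. Local setting

Let $\mathcal C(M)$ be the $\mathcal V(M)$-module of smooth curvature measures, and let $\mathrm{Curv}^{\mathrm U(n)}\subset\mathcal C(\mathbb C^n)$ consist of the invariant ones.

**Theorem B.** *There are injective linear maps $R_M:\mathrm{Curv}^{\mathrm U(n)}\to\mathcal C(M)$, defined for all almost hermitian manifolds, with*
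$$R_M(\mu\cdot\Phi)=r_M(\mu)\cdot R_M(\Phi),\qquad \operatorname{glob}\circ R_M=r_M\circ\operatorname{glob}.$$
*They commute with restrictions as in Theorem A and preserve the Lipschitz–Killing curvature measures. On Kähler manifolds they are the maps of* [BFSW, Theorem B].

### 1.4. Real submanifolds

The third open problem of [BFSW] asks for a Weyl principle for real submanifolds of Kähler manifolds. In the present generality one might hope that restriction to any real submanifold depends only on the induced metric and 2-form. No construction depending smoothly on the metric achieves this.

**Theorem C.** *There is no assignment of algebra homomorphisms $r_M:\mathrm{Val}^{\mathrm U(n)}\to\mathcal V(M)$ to hermitian manifolds with all of the following properties.*

1. *$r_{\mathbb C^n}$ is the inclusion.*
2. *$r_M$ varies smoothly in smooth finite-dimensional families of metrics.*
3. *If $e_j:P\to M_j$ are embeddings of a real manifold with $e_1^*h_1=e_2^*h_2$, then $e_1^*r_{M_1}(\mu)=e_2^*r_{M_2}(\mu)$ for $\mu=s,t$.*

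### 1.5. The approach

A fiberwise Fourier transform turns valuations into functions of a map $X:\mathbb R^{0|2}\to M$, and the Alesker product into the pointwise product. The relations of $\mathrm{Val}^{\mathrm U(n)}$ then come from two properties of the tensor $X^*h$: it is closed, and it has rank at most $n$. Closedness fails when $dF\ne0$.

The main step replaces $X^*h$, functorially, by a closed tensor that still satisfies the rank condition. We correct an approximate action of $\mathfrak{osp}(1|2)\oplus\mathfrak{osp}(1|2)$ to a true action and project onto its invariants. A bound on weights gives the rank condition. The projection involves an auxiliary metric on $\mathbb R^{0|2}$, which we choose by a fixed point equation so that the intrinsic volumes are preserved.

Functions of maps $\mathbb R^{0|2}\to M$ were related to the Euler characteristic by Kochan and Ševera [KS] and by Berwick-Evans [BE]. The Fourier kernel is that of the Mathai–Quillen formalism [MQ]. For translation invariant valuations, Fourier transforms of homogeneous currents appear in [FaW2], and Berezin integrals in [Be]. The correction of the action follows the classical proof of the Levi–Malcev theorem.

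## 2. Background on valuations and curvature measures

### 2.1. Valuations on manifolds

Let $M$ be an oriented $m$-manifold, with cosphere bundle $\pi:S^*M\to M$ and contact form $\alpha$. Forms $\phi\in\Omega^m(M)$ and $\omega\in\Omega^{m-1}(S^*M)$ define the smooth valuation
$$[[\phi,\omega]](A)=\int_A\phi+\int_{\operatorname{nc}(A)}\omega .$$
We regard the curvature measure $\Phi=[\phi,\omega]$ as the family of valuations $\Phi_f=[[f\phi,f\omega]]$, $f\in C^\infty(M)$. Then $\operatorname{glob}\Phi=\Phi_1$, $(\mu\cdot\Phi)_f=\mu\cdot\Phi_f$ and $(\Phi|_P)_{f|_P}=\Phi_f|_P$ [BFS1]. Both $\mathcal V$ and $\mathcal C$ are sheaves.

Adding a multiple of $\alpha$ to $\omega$ changes neither object, and allows us to assume $\alpha\wedge d\omega=0$. The pair $\zeta=\pi_*\omega$, $\tau=d\omega+\pi^*\phi$ then depends only on the valuation, and determines it [BB]. We need two formulas for this pair.

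*Product* [AB, (48), (49)]. The pair of $\mu_1\cdot\mu_2$ is
$$\zeta=\zeta_1\zeta_2,\qquad \tau=\mathrm{GT}(\tau_1,\tau_2)+\zeta_1\tau_2+\zeta_2\tau_1.\tag{2.1}$$
To form $\mathrm{GT}$, take the oriented blow-up of $\mathbb P_+(T^*M\oplus T^*M)$ along $\xi_1=0$, $\xi_2=0$ and $\xi_1+\xi_2=0$. Pull $\tau_j$ back by $[\xi_j]$, and integrate the wedge product along the compact fibers of $[\xi_1+\xi_2]$.

*Restriction* [A1, §3.5]. For a submanifold $P$, the function $\zeta$ is restricted. The form $\tau$ is pulled back to the oriented blow-up of $S^*M|_P$ along the conormal directions, and integrated along the compact fibers over $S^*P$.

On a riemannian manifold, let $t_M$ be $2/\pi$ times the first intrinsic volume and $\Lambda_0^M$ the Gauss–Bonnet curvature measure. Both commute with isometric immersions, and $\operatorname{glob}\Lambda_0^M=\chi$. The intrinsic volumes and the Lipschitz–Killing curvature measures are universal nonzero multiples of $t_M^k$ and $t_M^k\Lambda_0^M$ [FuW].

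### 2.2. Translation invariant valuations

Put $\sum f_kz^k=\log(1+tz+sz^2)$ and $\sum q_kz^k=(1+tz+sz^2)^{-2}$. By [Fu] and [BFS1], in the form recalled in [BFS2, §2],
$$\begin{aligned}\mathrm{Val}^{\mathrm U(n)}&=\mathbb R[s,t]/(f_{n+1},f_{n+2}),\\
\mathrm{Curv}^{\mathrm U(n)}&=\mathrm{Val}^{\mathrm U(n)}\Lambda_0\ \oplus\ \big(\mathbb R[s,t]/(q_{n-1},q_n)\big)N.\end{aligned}\tag{2.2}$$
Here $\deg t=1$, $\deg s=2$, and $N=N_{1,0}$ spans the kernel of $\operatorname{glob}$ in degree one. The elements $s,t,\Lambda_0,N$ are preserved by restriction to complex subspaces [BFSW]. The two quotient rings are graded complete intersections. Their socles are therefore one-dimensional, of degrees $2n$ and $2n-4$, except that the second ring is zero for $n=1$.

We also use two further results.

- *Hard Lefschetz* [A2]. On $\mathbb R^m$, multiplication by $t^{m-2k}$ is injective on smooth translation invariant valuations of degree $k\le m/2$.
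- *Wannerer's theorem* [W]. The continuous, translation invariant, $\mathrm U(n)$-equivariant $\mathbb C^n$-valued valuations of degree $k$ form a complex vector space of dimension $\dim\mathrm{Val}_k^{\mathrm U(n)}-1$.

## 3. The odd plane

### 3.1. Densities and tensors

Let $\epsilon_1,\epsilon_2$ be the odd coordinates of $\mathbb R^{0|2}$, with left derivatives $\partial_1,\partial_2$. Formulas are read with coefficients in an arbitrary finitely generated Grassmann algebra. Positivity refers to the numerical part, and complex conjugation acts only on numerical coefficients. An even function is written
$$\psi=\psi_0+\epsilon_1\psi_1+\epsilon_2\psi_2+\epsilon_1\epsilon_2\textstyle\int\psi .$$

A *reparametrization* is a pair $\gamma$ of odd functions with invertible Jacobian $\gamma'=(\partial_i\gamma_j)$. It is *positive* if $\det\gamma'>0$, and *negative* otherwise. A *density of weight $k$* is an even function $A$, and a *tensor* is a $2\times2$ matrix $H$ of complex even functions, transforming by
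$$\gamma^*A=(\det\gamma')^kA\circ\gamma,\qquad \gamma^*H=\gamma'(H\circ\gamma)\gamma'^{\,T}.$$
The Berezin integral $\int$ is invariant on densities of weight $-1$.

Write $H=L\varepsilon+S$, with $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $S$ symmetric. Then $L=L(H)$ has weight one and $D=D(H):=-\det S$ has weight two. The matrix $\varepsilon^{-1}H$ has formal eigenvalues $L\pm\sqrt D$. Hence
$$A_k(H):=\operatorname{tr}\operatorname{Sym}^k(\varepsilon^{-1}H)=\sum_j\binom{k+1}{2j+1}L^{k-2j}D^j$$
is a density of weight $k$, and $\sum A_kz^k=((1-zL)^2-z^2D)^{-1}$.

### 3.2. Metrics

A *metric* is a real density $L$ of weight one with $\int L>0$. It has a unique expression
$$L=a\mathsf t+(a\epsilon_1-b_1)(a\epsilon_2-b_2)=a^2\big(c+(\epsilon_1-\eta_1)(\epsilon_2-\eta_2)\big),$$
with $a>0$, $\eta=b/a$ and $c=\mathsf t/a$. Define $L\oplus L'$ by adding the parameters $(\mathsf t,a,b)$.

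**Lemma 3.1.** *The operation $\oplus$ commutes with reparametrizations. The function $\mathsf t(L)$ is invariant under positive reparametrizations and changes sign under negative ones.*

*Proof.* The group is generated by the following substitutions, with $\vartheta$ odd. Expanding $\gamma^*L$ gives the new parameters:
$$\begin{array}{ll}
\epsilon\mapsto\epsilon+\vartheta:&(\mathsf t,\ a,\ b-a\vartheta),\\
\epsilon\mapsto G\epsilon:&(\operatorname{sign}(\det G)\,\mathsf t,\ |\det G|a,\ |\det G|G^{-1}b),\\
\epsilon_1\mapsto\epsilon_1+\epsilon_1\epsilon_2\vartheta:&(\mathsf t,\ a-\vartheta b_2,\ b_1+\vartheta\mathsf t,\ b_2).
\end{array}$$
In the last case $\det\gamma'=1+\epsilon_2\vartheta$. All three maps are linear in $(\mathsf t,a,b)$. ∎

Let $A$ have weight $k$ and let $\psi$ be a function. Expand both in powers of $\epsilon-\eta$, and put
$$\begin{aligned}\Psi_k(L;A)&=a^{-k}\big((k+1)A_0-c\textstyle\int A\big),\\
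\Theta_k(L;A)(\psi)&=a^{-k-1}\big(\psi_1A_2+A_1\psi_2+(kA_0-c\textstyle\int A)\int\psi\big).\end{aligned}\tag{3.1}$$
For invertible $c$, direct expansion gives
$$\begin{aligned}\Psi_k(L;A)&=-\mathsf t^{k+2}\textstyle\int AL^{-k-1},\\
\mathsf t\,\Theta_k(L;A)(\psi)&=\Psi_k(L;\psi A)-\Psi_k(L;A)\Psi_0(L;\psi).\end{aligned}\tag{3.2}$$
The following consequences extend to all $c$ by continuity. Both expressions in (3.1) are invariant under positive reparametrizations. Under negative ones they acquire the signs $(-1)^k$ and $(-1)^{k-1}$. Replacing $(k,A)$ by $(k+1,LA)$ multiplies each by $\mathsf t$.

We will need the identity
$$\Psi_1(L\oplus L';L'-L)=\mathsf t(L')-\mathsf t(L).\tag{3.3}$$
Indeed, the center $\bar\eta$ of $L\oplus L'$ satisfies $a(\bar\eta-\eta)=-a'(\bar\eta-\eta')$. Thus $(L'-L)(\bar\eta)=a'\mathsf t'-a\mathsf t$, and the left side of (3.3) equals
$$\frac{2(a'\mathsf t'-a\mathsf t)-(\mathsf t+\mathsf t')(a'-a)}{a+a'}=\mathsf t'-\mathsf t .$$

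### 3.3. Closed tensors

Put $\tilde\epsilon=(\epsilon_2,-\epsilon_1)$. A tensor is *closed* if its symmetric part has the form
$$S_{ij}=S^0_{ij}+\tilde\epsilon_i\beta_j+\tilde\epsilon_j\beta_i$$
with constant $S^0,\beta$. Closed tensors form a 9-dimensional subspace $\mathcal T_0$ of the 16-dimensional super vector space $\mathcal T$ of all tensors. Let $U$ be the 3-dimensional space of functions modulo constants. The equivariant map $\varphi\otimes\psi\mapsto(\partial_i\varphi\,\partial_j\psi)$ identifies $U_{\mathbb C}\otimes U_{\mathbb C}$ with $\mathcal T_0$. In particular, reparametrizations preserve closedness.

If $H$ is closed and $L=L(H)$ is a metric, put
$$\mathsf t=\mathsf t(L),\qquad \mathsf u=\tfrac13\Psi_2(L;D),\qquad \mathsf s=\tfrac14(\mathsf t^2-\mathsf u),\qquad \nu=\Theta_2(L;D).$$
Note that $\nu(1)=0$.

**Lemma 3.2.** *For such $H$ and $k\ge2$,*
$$\begin{aligned}\Psi_k(L;A_k(H))&=(-2)^{k-1}k(k+1)f_k(\mathsf s,\mathsf t),\\
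\Theta_k(L;A_k(H))&=(-2)^{k-2}q_{k-2}(\mathsf s,\mathsf t)\,\nu .\end{aligned}$$

*Proof.* By invariance, assume $a=1$ and $\eta=0$. Expanding $D=S_{12}^2-S_{11}S_{22}$ gives
$$D_1=2(S^0_{11}\beta_2-S^0_{12}\beta_1),\quad D_2=2(S^0_{12}\beta_2-S^0_{22}\beta_1),\quad \textstyle\int D=6\beta_1\beta_2 .$$
Thus $D_1D_2=-4D_0\beta_1\beta_2$, and
$$\textstyle\int D^j=2j(2j+1)D_0^{j-1}\beta_1\beta_2,\qquad \mathsf u=D_0-2c\beta_1\beta_2 .$$
Any product of three $\beta$'s vanishes. Substitution in (3.1) therefore gives, first for $k=2j$ and then for all $k\ge 2j$,
$$\Psi_k(L;L^{k-2j}D^j)=(2j+1)\mathsf t^{k-2j}\mathsf u^j,\qquad \Theta_k(L;L^{k-2j}D^j)=j\,\mathsf t^{k-2j}\mathsf u^{j-1}\nu .$$
Summing the first formula yields
$$\Psi_k(L;A_k)=\tfrac{k+1}2\big((\mathsf t+\sqrt{\mathsf u})^k+(\mathsf t-\sqrt{\mathsf u})^k\big),$$
which is the stated multiple of $f_k$. The second yields
$$\sum_k\Theta_k(L;A_k)z^k=\frac{\partial}{\partial\mathsf u}\big((1-z\mathsf t)^2-z^2\mathsf u\big)^{-1}\nu=\frac{z^2\,\nu}{(1-2z\mathsf t+4z^2\mathsf s)^2}.\qquad∎$$

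## 4. Symbols of valuations

### 4.1. Maps from the odd plane

In a chart, a map $X:\mathbb R^{0|2}\to M$ has the form
$$X=x+\epsilon_1\theta_1+\epsilon_2\theta_2+\epsilon_1\epsilon_2y ,$$
with even vectors $x,y$ and odd vectors $\theta_1,\theta_2$. Let $\mathcal F(M)$ be the algebra of complex functions on the supermanifold of maps with $y\ne0$. Locally these are polynomials in the $\theta$'s, with coefficients smooth in $x$ and $y\ne0$. They pull back under immersions. The *order* of such a function is its lowest degree in the $\theta$'s.

The two translations, and the two substitutions of the third kind in Lemma 3.1, are generated by
$$d_1=\theta_1\partial_x-y\partial_{\theta_2},\qquad d_2=\theta_2\partial_x+y\partial_{\theta_1},\qquad k_j=\theta_j\partial_y,$$
where vector indices are summed. These operators satisfy
$$\begin{gathered}\{k_2,d_2\}=\theta_2\partial_{\theta_1},\qquad\{k_1,d_2\}=\theta_1\partial_{\theta_1}+y\partial_y,\\
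\{k_1,d_1\}=-\theta_1\partial_{\theta_2},\qquad[\theta_1\partial_{\theta_2},d_2]=d_1.\end{gathered}\tag{4.1}$$

A complex covariant 2-tensor $h$ on $M$ pulls back to the tensor
$$(X^*h)_{ij}=h_{ab}(X)\,\partial_iX^a\,\partial_jX^b.$$
If the symmetric part of $h$ is a riemannian metric $g$, then $L(X^*h)=L(X^*g)$ is a metric for $y\neq0$. If $h$ has constant coefficients, then $X^*h$ is closed.

**Example 4.1.** On euclidean $\mathbb R^m$ take $h=g-iF$, where $F=\lambda\,dx^1\wedge dx^2$ and $\lambda\ne0$. Evaluate at $y=e_1$ and $\theta_j\perp e_1$. Then $L=c+\epsilon_1\epsilon_2$ with $c=\theta_1\cdot\theta_2$, while $S^0=0$ and $\beta_j=-i\lambda\,\theta_j\cdot e_2$. Hence
$$\mathsf t^l\,\nu(x^1\circ X)=6\lambda^2c^{l+1}(\theta_1\cdot e_2)(\theta_2\cdot e_2).$$
This is nonzero for $m\ge l+3$.

### 4.2. The symbol map

Let $p:T^*M\setminus0\to S^*M$ be the projection, and let $\mu=[[\phi,\omega]]$ with $\alpha\wedge d\omega=0$. The form $p^*\omega$ is locally integrable on $T^*M$. By Stokes' theorem, a suitable choice of sign gives the closed current
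$$T_\mu:=\pm\big(d(p^*\omega)+\pi^*\phi\big)=\zeta\,\delta_0\pm p^*\tau .$$
Here $\delta_0$ is the current of the zero section, normalized to have fiber integral one. The signs depend only on $m$.

For a form $T$ on $T^*M$ with coefficients smooth in $x$ and tempered in the fiber variable $\xi$, put
$$\widehat T=\int_{\text{fiber}}T\wedge e^{i(d\xi\cdot\theta_2-\xi\cdot y)},$$
renaming $dx$ as $\theta_1$. Thus $f\,dx^Id\xi^K$ goes to a nonzero constant times $\widehat f(x,y)\,\theta_1^I\theta_2^{K^c}$, where $\widehat f$ is the Fourier transform in $\xi$.

If $d$ is extended to act as $d_1$ on $\theta_2$, the exponent is $i\,d(\xi\cdot\theta_2)$. The transform is therefore independent of the chart. With $\alpha=\xi\cdot dx$ and $E=\xi\partial_\xi$, we have
$$\widehat{dT}=d_1\widehat T,\qquad\widehat{\alpha\wedge T}=ik_1\widehat T,\qquad\widehat{\iota_ET}=k_2\widehat T.\tag{4.2}$$

The part of $T_\mu$ with $j$ factors $dx$ has coefficients homogeneous of degree $j-m$ and smooth for $\xi\neq0$. Its transform has degree $j$ in each of $\theta_1,\theta_2$, is homogeneous of degree $-j$ in $y$, and is smooth for $y\ne0$. The *symbol* $\widehat\mu\in\mathcal F(M)$ is the restriction of $\widehat T_\mu$ to $y\ne0$. It satisfies $d_1\widehat\mu=0$.

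We allow complex valuations. The symbol of $\bar\mu$ is the complex conjugate of $\widehat\mu$ composed with the reflection $\epsilon_2\mapsto-\epsilon_2$.

**Proposition 4.2.**

1. *If $\widehat\mu$ has order greater than $2d$, where $d<m$, then $\mu$ restricts to zero on every $d$-dimensional submanifold.*
2. *The symbol map is a unital algebra homomorphism and commutes with immersions.*

*Proof.* (1) A distribution on $\mathbb R^m$ that is supported at the origin and homogeneous of degree greater than $-m$ vanishes. So the parts of $T_\mu$ with $j\le d$ vanish. Thus $\zeta=0$, and every term of $\tau$ has more than $d$ factors $dx$. Now apply the restriction formula.

(2) Clearly $\widehat\chi=1$. Choose a Schwartz function $\varphi$ with $\varphi(0)=1$ and compactly supported Fourier transform, and put $T_j^\delta=\varphi(\delta\xi)T_{\mu_j}$. The transform of $T_j^\delta$ is a mollification of $\widehat T_{\mu_j}$, so it converges smoothly to $\widehat\mu_j$ on $y\ne0$ as $\delta\to0$. Up to sign, $\widehat{T_1^\delta}\,\widehat{T_2^\delta}$ is the transform of the push-forward of $T_1^\delta\wedge T_2^\delta$ under fiberwise addition.

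Over $\xi\ne0$, the fiber of addition with two points removed is the interior of the compact fiber defining $\mathrm{GT}$. Hence the fiber integral of $p^*\tau_1\wedge p^*\tau_2$ converges absolutely and equals $\pm p^*\mathrm{GT}(\tau_1,\tau_2)$. By homogeneity, the absolute integral for a coefficient with $l$ factors $d\xi$ is $O(|\xi|^{-l})$. Here $l<m$, because every term of $\tau_j$ contains a factor $dx$. Dominated convergence therefore applies in the space of tempered distributions. With (2.1) it gives
$$\widehat{\mu_1\mu_2}=\widehat\mu_1\widehat\mu_2+(\sigma-1)(\widehat\mu_1-\zeta_1)(\widehat\mu_2-\zeta_2),$$
where $\sigma=\pm1$ depends only on $m$ and orientation conventions.

For $m=1$ the last product vanishes. For $m\ge2$, take $\mu_2=t$ on $\mathbb R^m$. Its symbol is linear in $\theta_1$, and nonzero by (1). Applying $d_1$ gives $(\sigma-1)(d_1\zeta_1)\widehat\mu_2=0$ for every function $\zeta_1$. Hence $\sigma=1$.

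For a submanifold $P=\{x''=0\}$, restricting a form to $x''=0$ and integrating over $\xi''$ corresponds to setting $x''=\theta_1''=\theta_2''=y''=0$ in its transform. The same cutoff argument, applied to the restriction formula, gives
$$\widehat{\mu|_P}=\zeta|_P+\sigma'(\widehat\mu-\zeta)|_P$$
with a universal sign $\sigma'$. Applying $d_1$ shows that $\sigma'=1$. ∎

### 4.3. From invariants to valuations

An *invariant* on $M$ is an element of $\mathcal F(M)$ fixed by positive reparametrizations. An *equivariant measure* is a family of linear functionals $\mathsf m_X$ on functions of $\epsilon$, smooth in $X$ for $y\ne0$, such that $\mathsf m_{X\circ\gamma}(\psi\circ\gamma)=\mathsf m_X(\psi)$ for positive $\gamma$. For $f\in C^\infty(M)$, write $\mathsf m(f)$ for the invariant $X\mapsto\mathsf m_X(f\circ X)$.

**Lemma 4.3.** *Let $\mathsf m$ be an equivariant measure on an $m$-dimensional chart. There is a complex curvature measure $\Phi$ such that $\widehat{\Phi_f}-\mathsf m(f)$ has order at least $2(m-3)$ for all $f$.*

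*Proof.* Put $B(X)=\mathsf m_X(\epsilon_1\epsilon_2)$. Translation equivariance gives $\mathsf m_X(\psi)=\int\psi(\epsilon)B(X(\cdot+\epsilon))$. Hence $\mathsf m(f)=\pm d_1d_2(fB)$.

If a positive $\gamma$ fixes the origin, then $B(X\circ\gamma)=B(X)/\det\gamma'(0)$. Infinitesimally, for $i=1,2$,
$$k_iB=0,\qquad\theta_1\partial_{\theta_2}B=\theta_2\partial_{\theta_1}B=0,\qquad(\theta_i\partial_{\theta_i}+y\partial_y)B=-B .$$
Thus $B=\sum B_j$, where $B_j$ has degree $j$ in each of $\theta_1,\theta_2$ and degree $-j-1$ in $y$. Each $fB_j$ satisfies the same equations. Discard the terms with $j>m-3$. This changes $d_1d_2(fB)$ only in order at least $2(m-3)$.

Put $w_f=d_2(fB)$. By (4.1),
$$k_2w_f=0,\qquad k_1w_f=-fB,\qquad k_1d_1w_f=0 .$$
The terms of $w_f$ have degrees $(l-1,l,-l)$ in $(\theta_1,\theta_2,y)$, with $1\le l\le m-2$. So every term in these three identities has homogeneity greater than $-m$, and they hold as distributions across $y=0$.

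The inverse transform $\omega_f$ of $w_f$ is a locally integrable, dilation invariant $(m-1)$-form, smooth off the zero section. By (4.2),
$$\iota_E\omega_f=0,\qquad\alpha\wedge(\omega_f-f\omega_1)=0,\qquad\alpha\wedge d\omega_f=0 .$$
Thus $\omega_f$ descends to $S^*M$, and $[0,\omega_1]_f=[[0,\omega_f]]$ has symbol $\pm d_1w_f$. Take $\Phi=\pm[0,\omega_1]$. ∎

**Proposition 4.4.** *Let $e:M\to\tilde M$ be an immersion of codimension at least four. Each invariant $\phi$ and each equivariant measure $\mathsf m$ on $\tilde M$ determine a complex valuation $[\phi]_M$ and a complex curvature measure $[\mathsf m]_M$ on $M$, with the following properties.*

1. *The map $\phi\mapsto[\phi]_M$ is a unital algebra homomorphism, and $[\phi]_M$ has symbol $e^*\phi$.*
2. *$([\mathsf m]_M)_{f\circ e}=[\mathsf m(f)]_M$ and $[\phi\mathsf m]_M=[\phi]_M\cdot[\mathsf m]_M$.*
3. *Both constructions commute with restriction along immersions $M'\to M$. They are unchanged if the data are first pulled back to an intermediate manifold in which $M$ still has codimension at least four.*

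*Proof.* Work locally, and call $\mu\in\mathcal V(\tilde M)\otimes\mathbb C$ an approximation of $\phi$ if $\widehat\mu-\phi$ has order greater than $2\dim M$. Approximations exist: apply Lemma 4.3 with $f=1$ to the measure $\phi\,\Psi_0(L(X^*g);\cdot)$, where $g$ is any riemannian metric.

Put $[\phi]_M=\mu|_M$. This is independent of $\mu$ by Proposition 4.2(1), so the local definitions glue. Likewise put $[\mathsf m]_M=\Phi|_M$, with $\Phi$ from Lemma 4.3. Each $\Phi_f$ approximates $\mathsf m(f)$, so this is also well defined. By Proposition 4.2(2), products and pullbacks of approximations are approximations. Finally, functions of order greater than $2\dim M$ pull back to zero on $M$. The assertions follow. ∎

## 5. Hermitian tensors on the odd plane

### 5.1. Doubling the symmetry

Let $\mathfrak g\cong\mathfrak{osp}(1|2)$ be the Lie superalgebra preserving the metric $1+\epsilon_1\epsilon_2$. It is spanned by the traceless linear vector fields, which form $\mathfrak{sl}_2$, and by $Q_j=(1+\epsilon_1\epsilon_2)\partial_j$. Let $\mathfrak k=\mathfrak g\oplus J\mathfrak g$ be its complexification, viewed as a real algebra. Then $\mathfrak k_{\mathbb C}=\mathfrak g'\oplus\mathfrak g''$ is a sum of two copies of $\mathfrak g_{\mathbb C}$.

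Finite-dimensional modules over $\mathfrak g$ and $\mathfrak k$ are completely reducible [DH]. The simple $\mathfrak g_{\mathbb C}$-module with highest $\mathfrak{sl}_2$-weight $j$ has dimension $2j+1$, and the normalized Casimir element acts on it by $j(j+1)$ [SNR]. The usual proof of the Whitehead lemmas therefore applies. For both $\mathfrak g$ and $\mathfrak k$, it gives $H^1=H^2=0$ with coefficients in any sum of finite-dimensional modules.

Let $(M,J)$ be almost complex. Let $\mathcal G(M)$ be the algebra of complex formal functions along the constant maps. Locally it is $C^\infty(M)[[\theta_1,\theta_2,y]]$. Denote by $\mathfrak m$ the ideal generated by $\theta_1,\theta_2,y$.

Each $v\in\mathfrak g$ defines two vector fields on the space of maps,
$$X\mapsto vX,\qquad X\mapsto J(X)\,vX,\tag{5.1}$$
and we give $\mathfrak g$ the bracket of the first ones. Both fields vanish at constant maps and are compatible with pseudoholomorphic maps.

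The associated graded algebra $\operatorname{gr}\mathcal G(M)$ consists of fiberwise polynomials on $TM\otimes U$. There the fields (5.1) act through $1\otimes v$ and $J\otimes v$. This is an action of $\mathfrak k$, in which $\mathfrak g'$ acts only on $T^{1,0}M\otimes U$ and $\mathfrak g''$ only on $T^{0,1}M\otimes U$. If $J$ is integrable, holomorphic coordinates show that (5.1) is already an action of $\mathfrak k$ on $\mathcal G(M)$.

**Lemma 5.1.** *There are actions of $\mathfrak k$ by real derivations on all the algebras $\mathcal G(M)$, compatible with pseudoholomorphic maps, that extend the action of $\mathfrak g$ and induce the above action on $\operatorname{gr}\mathcal G(M)$. For integrable $J$ the action is (5.1).*

*Proof.* Let $\mathfrak L$ be the free product of $\mathfrak g$ with the free Lie superalgebra on the vector space $J\mathfrak g$. It acts on every $\mathcal G(M)$ by (5.1), compatibly with pseudoholomorphic maps. Let $\mathfrak n$ be the kernel of $\mathfrak L\to\mathfrak k$. Let $\mathfrak n_r\subset\mathfrak n$ be the ideal of elements sending $\mathfrak m^j$ into $\mathfrak m^{j+r}$ for all $j\geq 0$ and all $M$. Then $\mathfrak n_1=\mathfrak n$ and $[\mathfrak n,\mathfrak n_r]\subset\mathfrak n_{r+1}$. So $V_r=\mathfrak n_r/\mathfrak n_{r+1}$ is abelian and is a $\mathfrak k$-module.

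By the Leibniz rule, $V_r$ embeds in the product of the modules $\operatorname{Hom}(\operatorname{gr}^j,\operatorname{gr}^{j+r})$, for $j=0,1$ and all almost complex charts. Each $\operatorname{gr}^j$ is a sum of simple modules from a finite list independent of $M$. Hence an ideal of finite codimension in the enveloping algebra annihilates $V_r$. Thus $V_r$ is a sum of finite-dimensional modules.

We construct compatible homomorphic sections $\sigma_r:\mathfrak k\to\mathfrak L/\mathfrak n_r$ that equal the inclusion on $\mathfrak g$, starting with $\sigma_1=\mathrm{id}$. Since $H^2(\mathfrak k,V_r)=0$, the section $\sigma_r$ lifts to $\mathfrak L/\mathfrak n_{r+1}$. On $\mathfrak g$ the lift differs from the inclusion by a 1-cocycle. This cocycle is a coboundary, so it extends to a coboundary on $\mathfrak k$. Subtracting that extension gives $\sigma_{r+1}$.

Now let $\mathfrak k$ act on $\mathcal G(M)/\mathfrak m^r$ through $\sigma_r$, and pass to the limit. If $J$ is integrable, $\mathfrak n$ acts trivially, and we recover (5.1). ∎

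We fix the sections $\sigma_r$ once, independently of $M$. The choice has no effect on complex manifolds.

### 5.2. A closed tensor of rank at most $n$

**Proposition 5.2.** *Let $h$ be a possibly degenerate hermitian form on an almost complex manifold of complex dimension $n$. There is a closed tensor $H_h(X,\ell)$, depending on a map $X$ and a metric $\ell$ on the odd plane, for which $L$ and $D$ are real. It is a formal power series in $c=c(\ell)$, with coefficients polynomial in $\theta_1,\theta_2,y$ and $\eta=\eta(\ell)$. It has the following properties.*

1. *It is linear in $h$, and $H_{f^*h}(X,\ell)=H_h(f\circ X,\ell)$ for pseudoholomorphic $f$.*
2. *$H_h(X\circ\gamma,\gamma^*\ell)=\gamma^*H_h(X,\ell)$ for every reparametrization $\gamma$.*
3. *$A_k(H_h)=0$ for $k>n$.*
4. *The value of $H_h-X^*h$ at $\epsilon=\eta$ is divisible by $c$. If $\theta,\epsilon,\eta$ have degree one and $c$ has degree two, every term of $H_h-X^*h$ has degree at least four.*
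5. *If $h$ is Kähler, then $H_h=X^*h$.*

*Proof. Step 1: the metric $1+\epsilon_1\epsilon_2$.* The $\mathfrak g$-module $\mathcal T/\mathcal T_0$ has dimension seven and contains the weight three, so it is simple. All weights of $\mathcal T_0$ are at most two. There is therefore a unique $\mathfrak g$-equivariant projection $\Pi_1:\mathcal T\to\mathcal T_0$.

Let $\mathfrak g'$ act on the first factor of $\mathcal T_0=U_{\mathbb C}\otimes U_{\mathbb C}$, and $\mathfrak g''$ on the second. Each $(\mathcal G(M)/\mathfrak m^r)\otimes\mathcal T_0$ is annihilated by an ideal of finite codimension, since its graded pieces are. It is therefore semisimple. Projection onto the $\mathfrak k$-invariants defines, in the limit, an operator $\Pi_2$ on $\mathcal G(M)\otimes\mathcal T_0$. Put
$$H=\Pi_2\Pi_1(X^*h).$$
This is linear in $h$ and compatible with pseudoholomorphic maps. Both projections commute with the involution $H\mapsto-\bar H^T$, which fixes $X^*h$. So $L(H)$ and $D(H)$ are real.

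Modulo $\mathfrak m^3$, the tensor $X^*h$ is the quadratic map
$$TM\otimes U\to U_{\mathbb C}\otimes U_{\mathbb C},\qquad Z\mapsto h(Z^{1,0},Z^{0,1}).$$
This map takes closed values and is $\mathfrak k$-equivariant. Hence
$$H\equiv X^*h\pmod{\mathfrak m^3}.\tag{5.2}$$

If $J$ is integrable and $f,f'$ are holomorphic, then $X^*(df\otimes d\bar f')$ is itself closed and $\mathfrak k$-equivariant. These are linear conditions on the jets of $h$, and every jet of a Kähler metric is a linear combination of jets of such tensors. So $H=X^*h$ in the Kähler case.

*Step 2: the rank condition.* Consider the weights of $\mathfrak{sl}_2\subset\mathfrak g'$. The only local generators of $\operatorname{gr}\mathcal G(M)$ with nonzero weight are the components of $\theta_1^{1,0}$ and $\theta_2^{1,0}$. There are $n$ of weight $1$ and $n$ of weight $-1$, and they are odd. Thus no weight in $\mathcal G(M)/\mathfrak m^r$ exceeds $n$.

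Substituting the matrix $H|_{\epsilon=0}$ defines an $\mathfrak{sl}_2$-equivariant map from polynomials on $\mathbb C^2\otimes\mathbb C^2$ to $\mathcal G(M)$, where $\mathfrak{sl}_2$ acts on the first factor. The polynomial $A_k$ is a sum of matrix coefficients of $\operatorname{Sym}^k$, so it lies in the isotypic component of highest weight $k$. For $k>n$ it must map to zero. Hence the $\mathfrak g$-equivariant density $A_k(H)$ vanishes at $\epsilon=0$. Applying $Q_1$, $Q_2$ and $Q_1Q_2$ shows that its other coefficients vanish too.

*Step 3: general $\ell$.* Give $\theta,y,\epsilon$ the scaling weights $1,2,-1$. Then $X^*h$ has scaling weight two. By (5.2), a monomial $\theta^py^r\epsilon^e$ of $H-X^*h$ has $p+r\ge3$, and it has $p\equiv e\pmod 2$. Its scaling weight is therefore $p+2r-e=2j+2$ with $j\ge0$, and $j\ge1$ if $e=0$.

Let $H^{(j)}$ be the part of $H$ of scaling weight $2j+2$, and put $H^c=\sum_jc^jH^{(j)}$. Separating scaling weights shows that $A_k(H^c)=0$ for $k>n$. It also shows that $H^c$ is equivariant under $\mathfrak{sl}_2$ and under the fields $(c+\epsilon_1\epsilon_2)\partial_i$, which preserve the metric $c+\epsilon_1\epsilon_2$. Define
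$$H_h(X,\ell)(\epsilon)=H^c\big(X(\cdot+\eta)\big)(\epsilon-\eta).$$
Properties (1), (3) and (5) follow.

For (4), the monomial $c^j\theta^py^r\epsilon^e$ has degree $2j+p+e=2(p+r)-2\ge4$. Translation by $\eta$ does not lower degrees. The divisibility holds because $j\ge1$ when $e=0$.

Property (2) holds for translations by construction. It holds for linear maps $G$ because $H^{(j)}(X\circ G)=(\det G)^jG^*H^{(j)}(X)$, while $c$ becomes $c/\det G$. For the remaining generators it suffices to check (2) infinitesimally and, after a translation, at $\eta=0$. There the constant and linear vector fields, together with the $(c+\epsilon_1\epsilon_2)\partial_i$, span all vector fields. ∎

### 5.3. Choice of the auxiliary metric

**Proposition 5.3.** *On every almost hermitian manifold there are an equivariant metric $\ell(X)$ with nilpotent $c$, and a real invariant $\lambda(X)$ with $\lambda-1$ of order at least two, such that the closed tensor*
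$$\mathbf H=\lambda^2H_h(X,\ell(X))$$
*satisfies $\mathsf t(L(\mathbf H))=\mathsf t(L(X^*g))$. The objects $\ell,\lambda,\mathbf H$ are compatible with all reparametrizations and with pseudoholomorphic isometric immersions. In the Kähler case $\mathbf H=X^*h$.*

*Proof.* Put $L=L(X^*g)$ and $L'_\ell=L(H_h(X,\ell))$. We solve
$$\ell=L\oplus L'_\ell\tag{5.3}$$
by iteration, starting from $\ell=L$. At every stage $\eta$ has order at least one and $c$ has order at least two, so the power series terminate.

Suppose that $\eta$ and $c$ are changed by terms of orders at least $r+1$ and $r+2$. By Proposition 5.2(4), $L'_\ell$ changes by terms of degree at least $r+4$ in $\theta,\epsilon$. Its parameters $a',b',\mathsf t'$ then change in orders at least $r+2,r+3,r+4$. So the new values
$$\eta=\frac{b+b'}{a+a'},\qquad c=\frac{\mathsf t+\mathsf t'}{a+a'}$$
change in orders at least $r+3$ and $r+4$. The iteration therefore becomes stationary. Every iterate is compatible with reparametrizations and immersions.

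Regard $\ell$ for a moment as an independent variable. By Proposition 5.2(4) and (3.1),
$$\Psi_1(\ell;L'_\ell-L)=\mathsf t(\ell)\,\varrho(X,\ell),$$
where $\varrho$ is a real power series in $c$ whose terms have degree at least two. Since $\mathsf t(\ell)$ is not a zero divisor among such series, $\varrho$ is unique. It is therefore fixed by all reparametrizations and compatible with immersions.

Now substitute the solution of (5.3). By (3.3), $\mathsf t'-\mathsf t=(\mathsf t+\mathsf t')\varrho$. Put $\lambda=(1-\varrho)/(1+\varrho)$. Then $\mathsf t(\lambda^2L'_\ell)=\lambda\mathsf t'=\mathsf t$. In the Kähler case $L'_\ell=L$, so $\varrho=0$. ∎

## 6. The hermitian Lipschitz–Killing algebra

### 6.1. Generators and relations

Let $M$ be almost hermitian of complex dimension $n$. Form $\mathsf t,\mathsf s,\nu$ from the tensor $\mathbf H$ of $M\times\mathbb C^2$. Apply Proposition 4.4 to $M\times\{0\}$, and put
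$$t_M^\circ=[\mathsf t]_M,\qquad s_M^\circ=[\mathsf s]_M,\qquad N_M^\circ=[\nu]_M .$$
By Propositions 4.4(3) and 5.3, these commute with pseudoholomorphic isometric immersions. Also $\operatorname{glob}N_M^\circ=0$.

**Proposition 6.1.** *For $k>n$,*
$$f_k(s_M^\circ,t_M^\circ)=0,\qquad q_{k-2}(s_M^\circ,t_M^\circ)\,N_M^\circ=0 .$$

*Proof.* Symbols on $M$ do not detect valuations of the form $[[\phi,0]]$, so we work on $M\times\mathbb C^2_w\times\mathbb C^2_{w'}$. Let $\ell,\lambda,\mathbf H$ belong to this product. Omitting the last summand of its hermitian metric, put
$$K=\lambda^2H_{h+dw\otimes d\bar w}(X,\ell).$$
Consider the invariant $\phi=\Psi_k(L(\mathbf H);A_k(K))$ and the equivariant measure $\mathsf m=\Theta_k(L(\mathbf H);A_k(K))$. By Proposition 4.4(3), we may compute $[\phi]_M$ and $[\mathsf m]_M$ on either $\{w'=0\}$ or $\{w=0\}$.

On $\{w'=0\}$ we have $K=\mathbf H$. By Lemma 3.2, the results are nonzero constant multiples of the two expressions in the statement.

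On $\{w=0\}$, Proposition 5.2(1) gives $K=\lambda^2H_h(\mathrm{pr}_M\circ X,\ell)$. So $A_k(K)=0$ by Proposition 5.2(3), and both results vanish. ∎

### 6.2. Normalization

**Lemma 6.2.** *There are nonzero constants $\kappa,\kappa'$ with the following properties. For every $M$ we have $\kappa t_M^\circ=t_M$, and*
$$s_M:=\kappa^2s_M^\circ,\qquad N_M:=\kappa'N_M^\circ$$
*are real. On $\mathbb C^n$ they equal $s$ and $N$.*

*Proof.* By Proposition 5.3, $t_M^\circ=[\mathsf t(L(X^*g))]_M$. This expression makes sense for all riemannian manifolds and commutes with isometric immersions. On $\mathbb R^m$ it is rigid motion invariant and homogeneous of degree one, and its symbol is nonzero for $m\ge2$. Hadwiger's theorem gives $\kappa$, which is independent of $m$ by restriction. Nash's embedding theorem extends the identity to all $M$.

On $\mathbb C^n$ the valuation $\kappa^2s^\circ$ is invariant of degree two. It therefore equals $c_1t^2+c_2s$, with constants independent of $n$. Apply Proposition 6.1 to $f_2=s-t^2/2$ on $\mathbb C$ and to $f_3=t^3/3-st$ on $\mathbb C^2$. We get $c_1+c_2/2=1/2$ and $c_1+c_2/3=1/3$. Hence $c_1=0$ and $c_2=1$.

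Likewise $N^\circ_{\mathbb C^n}$ is invariant of degree one and has zero globalization. For $n\ge2$ it is nonzero, by Example 4.1 applied to $\mathbb C\oplus\mathbb R\subset\mathbb C^n$. This gives $\kappa'$, again independent of $n$.

Finally, $\mathsf t$, $\mathsf s$ and $\nu(f)$ are real for real $f$. Reflection of the odd plane fixes $\mathsf s$ and changes the signs of the other two. So $s_M^\circ$ is real, while $t_M^\circ$ and $N_M^\circ$ are purely imaginary. The flat case then shows that $\kappa$ and $\kappa'$ are purely imaginary. ∎

For a nonzero real linear function $\psi$ on $\mathbb C^n$, $n\geq2$, the valuation $N_\psi$ is translation invariant of degree two. It is nonzero by Example 4.1 and unitary invariance. Hard Lefschetz gives
$$t^{2n-4}N_\psi\ne0.\tag{6.1}$$

### 6.3. Proof of Theorems A and B

By (2.2) and Proposition 6.1, the formulas
$$\begin{aligned}r_M(P(s,t))&=P(s_M,t_M),\\
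R_M(\mu\Lambda_0+\mu'N)&=r_M(\mu)\Lambda_0^M+r_M(\mu')N_M\end{aligned}$$
define an algebra homomorphism and a compatible module homomorphism. They commute with globalization and restriction because the generators do. Since $t\mapsto t_M$ and $\Lambda_0\mapsto\Lambda_0^M$, they preserve the intrinsic volumes and the Lipschitz–Killing curvature measures.

*Injectivity.* A nonzero ideal of $\mathrm{Val}^{\mathrm U(n)}$ contains the socle, which is spanned by $t^{2n}$. But $t_M^{2n}$ is a nonzero multiple of the volume. So $r_M$ is injective.

Globalizing shows that $\ker R_M$ lies in the second summand in (2.2), so we may assume $n\ge2$. By (6.1), the socle of that summand is spanned by $t^{2n-4}N$. It remains to show that $t_M^{2n-4}N_M\ne0$.

Choose a chart with unitary differential at a point $x$, and let $\psi$ be a real coordinate. At $x$, the tensor $\mathbf H$ agrees with the flat tensor up to terms of degree at least four in $\theta,\epsilon$, by Propositions 5.2(4) and 5.3. By (3.1), the symbol of $(t_M^{2n-4}N_M)_\psi$ at $x$ therefore equals that of $t^{2n-4}N_\psi$, up to terms of higher order. The latter valuation is nonzero and has degree $2n-2<2n$. As in Proposition 4.2(1), its symbol is nonzero. Hence $R_M$ is injective.

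*The Kähler case.* It suffices to compare $s_M$ and the $(N_M)_f$ with their counterparts in [BFSW]. On complex submanifolds of flat space both constructions give restrictions of the same objects. For the general case we use a version for jets of the pointwise embedding argument of [BFSW].

At a point of a Kähler manifold, choose holomorphic coordinates in which a potential is, to high order,
$$|z|^2+\sum_{2\le|I|,|K|\le r}c_{IK}z^I\bar z^K .$$
In both constructions the symbols at the origin are polynomials in finitely many $c_{IK}$. Here this follows from $\mathbf H=X^*h$ and (3.1). For [BFSW] it holds because their forms are polynomial in the solder, connection and curvature forms, and $\tau$ is obtained from them by a differential operator.

If the hermitian matrix $(c_{IK})$ is positive definite, the potential is a sum of squared moduli of holomorphic polynomials. The metric is then induced from flat space. So the two polynomial expressions agree on an open set of matrices, and hence identically.

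Thus the symbols agree on every Kähler manifold. Applying this to $M\times\mathbb C$ and using Proposition 4.2(1), we conclude that the valuations agree on $M$. ∎

## 7. Real submanifolds

*Proof of Theorem C.* Suppose that such an assignment exists. For a real affine function $\psi$ on $\mathbb C^4$, consider the metric $e^\psi h_0$, where $h_0$ is flat. Let $\dot t(\psi)$ and $\dot s(\psi)$ be the derivatives at $\psi=0$ of the images of $t$ and $s$. They are linear in $\psi$ and, by property (3), equivariant under unitary motions. For constant $\psi$, properties (1) and (3) give $\dot t=\psi t/2$ and $\dot s=\psi s$.

Let $\Gamma$ be the invariant curvature measure on $\mathbb C^4$ defined by $\Psi_0(L(X^*g);\cdot)$. It is real, and $\Gamma_1=\chi$. Put
$$Y(\psi)=\dot t(\psi)-\tfrac12t\,\Gamma_\psi,\qquad Z(\psi)=\dot s(\psi)-s\,\Gamma_\psi .$$
These vanish for constant $\psi$, so by equivariance they are translation invariant. From now on take $\psi$ linear. By Wannerer's theorem and (6.1), their components of degrees two and three have the form
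$$Y_2(\psi)=N_{\psi\circ z_1},\qquad Z_3(\psi)=tN_{\psi\circ z_2},$$
where $z_1,z_2\in\mathbb C$ act by scalar multiplication.

We claim that $z_1=0$ and $z_2\ne0$. Let $P$ be the real 4-plane with orthonormal basis
$$e_1,\qquad\tfrac i2e_1+\tfrac{\sqrt3}2e_2,\qquad e_3,\qquad e_4,$$
and corresponding coordinates $x^1,\dots,x^4$. Then $F|_P=\frac12dx^1\wedge dx^2$. Take $\psi=\langle e_1,\cdot\rangle$, so that $\psi|_P=x^1$. The map
$$w=\frac1{\sqrt2}\Big(\int_0^{x^1}e^{\delta u}\,du+ix^2\Big)$$
pulls the area form of $\mathbb C$ back to $e^{\delta\psi}F|_P$. The tensor $e^{\delta\psi}g|_P-|dw|^2$ is positive definite near the origin. Combine $w$ with a Nash embedding of this remainder into $\mathbb R^l\subset\mathbb C^l$. This shows that $e^{\delta\psi}h_0|_P$ is locally induced from flat hermitian space.

By properties (1) and (3), the restrictions to $P$ of the two generators therefore have symbols $\kappa\mathsf t$ and $\kappa^2\mathsf s$, computed from $X^*(e^{\delta\psi}h_0)$. Here $L$ and $D$ are multiplied by $e^{\delta\psi}$ and $e^{2\delta\psi}$. Differentiating $\mathsf t^{-2}=-\int L^{-1}$ and (3.2) at $\delta=0$ gives
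$$\dot{\mathsf t}=\tfrac12\mathsf t\,\Psi_0(L;\psi),\qquad\dot{\mathsf u}=\mathsf u\,\Psi_0(L;\psi)-\tfrac13\mathsf t\,\nu(\psi),$$
first for invertible $c$ and then by continuity. Thus $Y(\psi)|_P$ has symbol zero, and $Z(\psi)|_P$ has symbol $\frac{\kappa^2}{12}\mathsf t\,\nu(x^1)$.

By Example 4.1 the latter is nonzero, so $z_2\ne0$. If $z_1\ne0$, then $(\psi\circ z_1)|_P$ is a nonzero combination of $x^1$ and $x^2$. After a rotation of these two coordinates, Example 4.1 would make the symbol of $Y_2(\psi)|_P$ nonzero. This proves the claim.

Finally, differentiate the relation $f_5=0$. The terms containing $\Gamma_\psi$ cancel by Euler's identity, leaving
$$\partial_tf_5\cdot Y(\psi)+\partial_sf_5\cdot Z(\psi)=0.$$
Since $z_1=0$, the component of degree six reads $(2st-t^3)\,tN_{\psi\circ z_2}=0$. On $\mathbb C^4$ we also have $q_3N=(6st-4t^3)N=0$. Together these give $t^4N_{\psi\circ z_2}=0$, contradicting (6.1). ∎

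## 8. Open problems

1. Theorem A makes no assertion of uniqueness. Which families $r_M$ satisfy its three conditions, and is there a geometric normalization that selects one?
2. Find an explicit formula for $s_M$ in terms of the curvature and torsion of the Chern connection.
3. Do Theorems A and B hold for indefinite hermitian metrics, with generalized valuations as in [BFaS]?
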